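# A short proof of the classification of edge-stable equimatchable graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is edge-stable equimatchable if all its maximal matchings have the same size and this remains true after any one edge is deleted. Deniz and Ekim classified these graphs using structure theorems for matchings, a long case analysis, and a computer search for small orders. We give a short proof of the whole classification, quoting only Hall's theorem. The main step is to take a maximum matching inside the neighbourhood of a vertex of minimum degree and count the neighbours it misses.

## 1. Introduction

Graphs are finite and simple. A graph $G$ is *equimatchable* if all its maximal matchings have the same size. It is *edge-stable equimatchable* (ESE) if $G$ and all the graphs $G-e$, $e\in E(G)$, are equimatchable. It is *factor-critical* if $G-v$ has a perfect matching for every vertex $v$.

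A graph is ESE if and only if its components are, and $K_1$ and $K_2$ are ESE. So the following theorem classifies all ESE graphs.

**Theorem (Deniz and Ekim [2]).** *Let $G$ be a connected graph with at least three vertices.*

**(A)** *Suppose $G$ is bipartite, with sides $U,W$ and $|U|\le |W|$. Then $G$ is ESE if and only if, for every $u\in U$, no matching covers the neighbourhood $N(u)$. In that case $|U|<|W|$.*

**(B)** *Suppose $G$ is not bipartite. Then $G$ is ESE if and only if it is one of the following, where $r\ge1$:*

- (i) *the cycle $C_5$;*
- (ii) *$K_{2r+1}$ with the edges of a possibly empty matching deleted;*
- (iii) *$K_{r,r+1}$ with the edges of a star or a triangle added inside the larger side.*

*Every such graph is factor-critical.*

This statement combines several results of [2]. Section 5 recovers their original wording and the recognition algorithm.

### The known proof

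The only earlier proof I know is the one in [2]. It has four parts.

1. A theorem of Lesk, Plummer and Pulleyblank [5] reduces the 2-connected case to bipartite and factor-critical graphs.
2. Factor-critical graphs on at least seven vertices are classified by fixing a near-perfect matching and analysing the adjacencies among its edges. This takes several pages of cases. Smaller graphs are listed by computer.
3. Graphs with a cut vertex are shown to be bipartite. This uses part 2, the Gallai–Edmonds theorem, and results from [1, 5].
4. The bipartite case is deduced from the characterization of bipartite equimatchable graphs in [5].

### What is new

The contribution of this paper is the proof. Two local exchanges and one alternating path show that a connected ESE graph is bipartite or factor-critical (Lemma 2). The first exchange also gives the condition in (A). Cut vertices need no separate treatment.

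The factor-critical case is then settled by a minimum-degree count (Lemma 3). The count works for all orders, and it produces the exception $C_5$ without a computer. None of the structure theorems above is used, and no lemma of [2] is assumed.

Three ingredients are known, and I prove them again in a few lines each.

- Lemma 1 is the line-graph case of a description of 1-well-covered graphs; see Levit and Mandrescu [6] and Hoang, Levit, Mandrescu and Pereyra [3].
- The set $D$ in Lemma 2 comes from Gallai–Edmonds theory, and Step 3 of that lemma is the standard proof of Gallai's lemma; see [7].
- The observation about three missed vertices in the proof of (B) appears in [2].

### Notation

We write $\nu$ for the size of a maximum matching of $G$, and $V(M)$ for the set of vertices covered by a matching $M$. The other vertices are *missed* by $M$. An edge is *free* for $M$ if $M$ misses both its ends. A *non-neighbour* of $v$ is a vertex other than $v$ that is not adjacent to $v$. Two disjoint vertex sets are *complete* to each other if all edges between them are present.

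Hall's theorem says that a subset $X$ of one side of a bipartite graph is covered by some matching if and only if $|N(S)|\ge |S|$ for all $S\subseteq X$.

## 2. Bipartite or factor-critical

**Lemma 1.** *A connected graph $G$ with at least three vertices is ESE if and only if*

$$\text{every matching with fewer than }\nu\text{ edges has at least two free edges.}\tag{$*$}$$

*Proof.* If $(*)$ holds, then in $G$ and in each $G-e$, every matching with fewer than $\nu$ edges has a free edge. So all maximal matchings of these graphs have $\nu$ edges.

Conversely, let $G$ be ESE and let $M$ be a matching with $|M|<\nu$. Since $G$ is equimatchable, $M$ has a free edge $e$. Some other edge shares an end with $e$, and a maximal matching of $G$ containing that edge has size $\nu$ and avoids $e$. Since $G-e$ is equimatchable, $M$ is not maximal in $G-e$. So $M$ has a second free edge. ∎

Under $(*)$, every matching extends to a maximum matching.

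**Lemma 2.** *Let $G$ be a connected graph satisfying $(*)$. Then $G$ is factor-critical, or it has a bipartition $(U,D)$ such that no matching covers $N(u)$ for any $u\in U$.*

*Proof.* Let $D$ be the set of vertices missed by some maximum matching, and let $U=V(G)\setminus D$.

*Step 1. If $u\in U$, then $N(u)\subseteq D$ and no matching covers $N(u)$.*

Let $M$ be any maximum matching and let $uw$ be its edge at $u$. By $(*)$, the matching $M-uw$ has a free edge $f\ne uw$. The matching $M-uw+f$ is maximum, so it covers $u$. Hence $f=uz$ for a vertex $z$ missed by $M$. Thus $M$ does not cover $N(u)$. Also $w\in D$, because $M-uw+uz$ misses $w$. Both claims follow, since every matching, and in particular every edge at $u$, extends to a maximum matching.

*Step 2. There is no path $uww'$ with $u\in U$ and $w,w'\in D$.*

Suppose there is, and let $M$ be a maximum matching missing $w'$. It covers $u$ and $w$. We have $uw\notin M$, since otherwise $M-uw+ww'$ would miss $u$. So $M$ contains distinct edges $wx$ and $uy$. The matching
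$$L=M-wx-uy+uw$$
has $\nu-1$ edges. It misses exactly $x$, $y$ and the vertices missed by $M$.

Let $f$ be free for $L$. Then $w'$ is an end of $f$, since otherwise $L-uw+ww'+f$ would be a maximum matching missing $u$. The other end of $f$ is not missed by $M$, because $M$ is maximal. Nor is it $y$, since otherwise $M-uy+w'y$ would miss $u$. So $w'x$ is the only possible free edge for $L$, contrary to $(*)$.

If $D$ is independent, Step 1 gives the required bipartition. Otherwise some component of $G[D]$ has an edge. By Step 2 this component has no neighbour in $U$, so $D=V(G)$ by connectivity.

*Step 3. If $D=V(G)$, then $G$ is factor-critical.*

It suffices to show that no maximum matching misses two vertices. Otherwise, choose a maximum matching $M$ and distinct vertices $p,q$ missed by it, with the distance from $p$ to $q$ as small as possible. They are not adjacent, so a shortest path between them has an internal vertex $w$. By minimality, $M$ covers $w$.

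Let $M'$ be a maximum matching missing $w$. The component of $w$ in $M\cup M'$ is an alternating path starting at $w$. Its length is even, since otherwise it would augment $M'$. Switching $M$ along this path gives a maximum matching that misses $w$ and at least one of $p,q$. This contradicts minimality. ∎

## 3. Graphs that no matching disconnects

**Lemma 3.** *Let $G$ be a nonbipartite graph on $2r+1$ vertices such that $G-V(M)$ is connected for every matching $M$. Then $G$ is of type (i), (ii) or (iii).*

*Proof.* Let $v$ be a vertex of minimum degree, let $B$ be its set of non-neighbours, and put $d=|B|$. Every vertex has at most $d$ non-neighbours. If $d\le1$, then $G$ is of type (ii), so assume $d\ge2$.

Let $M$ be a maximum matching of $G[N(v)]$ and put $J=N(v)\setminus V(M)$. The set $J$ is independent. Let $H$ be the bipartite graph formed by the edges between $J$ and $B$. Then

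$$\text{every maximal matching }L\text{ of }H\text{ covers }B.\tag{1}$$

Indeed, the connected graph $G-V(M\cup L)$ contains $v$, lies within $B\cup J\cup\{v\}$, and has no edge between $B$ and $J\cup\{v\}$. So it contains no vertex of $B$.

By (1), $|J|\ge d$. Since $J$ is independent, $|J|\le d+1$. Counting vertices gives $2r=2|M|+|J|+d$, so parity forces
$$|J|=d,\qquad r=d+|M|.$$
Each vertex of $J$ has $d-1$ non-neighbours inside $J$. Therefore

$$\text{each vertex of }J\text{ has at most one non-neighbour outside }J.\tag{2}$$

We claim that either $G=C_5$, or $G$ has an independent set $S$ of size $r$ that is complete to the remaining vertices.

*Case 1: $M\neq\emptyset$.* Take any edge $xy\in M$ and any $j\in J$. By (2) we may assume that $j$ is adjacent to $x$. No other $j'\in J$ is adjacent to $y$, since the path $jxyj'$ would augment $M$ inside $N(v)$. By (2), all these $j'$ are adjacent to $x$. There is at least one of them, so the same argument shows that $j$ is not adjacent to $y$.

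Thus every edge of $M$ has an end with no neighbour in $J$. By (2), $M=\{xy\}$. The set $S=J\cup\{y\}$ is independent and has size $d+1=r$. Each of its vertices already has $d$ non-neighbours in $S$, so $S$ is complete to the remaining vertices.

*Case 2: $M=\emptyset$.* Now $|J|=|B|=r$. If $J$ is complete to $B$, take $S=J$. Otherwise choose $b\in B$ with the most non-neighbours in $J$, and let $j$ be one of them.

The graph $H-j-b$ has no perfect matching, since such a matching would be maximal in $H$ and miss $b$, contrary to (1). By (2), each vertex of $J-j$ has at least $r-2$ neighbours in $B-b$. So Hall's condition for $J-j$ in this graph can fail only for the whole set $J-j$. Hence some $b'\in B-b$ has no neighbour in $J-j$.

By (2), all of $J-j$ is then adjacent to $b$. So $b$ has exactly one non-neighbour in $J$, while $b'$ has at least $r-1$. The choice of $b$ gives $r=d=2$. Write $J=\{j,j'\}$. The non-edges $vb,\ bj,\ jj',\ j'b',\ b'v$ form a 5-cycle, and there are no other non-edges because $d=2$. Thus $G=C_5$. This proves the claim.

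Finally, let $S$ be as in the claim and put $T=V(G)\setminus S$, so $|T|=r+1$. Suppose $G[T]$ has two disjoint edges. Take these edges and match the other $r-3$ vertices of $T$ into $S$. The resulting matching misses exactly three vertices, all in $S$, contrary to the connectivity hypothesis. So the edges of $G[T]$ pairwise intersect. There is at least one, since $G$ is not bipartite. They therefore form a star or a triangle, and $G$ is of type (iii). ∎

## 4. Proof of the theorem

By Lemma 1 we may replace "ESE" by $(*)$.

**Proof of (A).** Call a side $X$ of $G$ *good* if no matching covers $N(u)$ for any $u\in X$.

Suppose $X$ is good. A matching $M$ with fewer than $|X|$ edges misses some $u\in X$. It also misses at least two neighbours of $u$, since otherwise $M$, or $M$ with one edge at $u$ added, would cover $N(u)$. So $M$ has two free edges. Hence $\nu=|X|$ and $(*)$ holds. Since $X$ is good, a maximum matching cannot cover the other side, so $X$ is strictly the smaller side.

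Conversely, suppose $(*)$ holds. The graph $G$ is not factor-critical, since deleting a vertex of $U$ leaves sides of unequal size. By Lemma 2 it has a good side. By the previous paragraph that side is $U$, and $|U|<|W|$.

**Proof of (B).** Suppose $(*)$ holds. By Lemma 2, $G$ is factor-critical, so it has $2\nu+1$ vertices. Let $M$ be any matching. Extend it to a maximum matching $M'$, and let $v$ be the one vertex that $M'$ misses.

For each $xy\in M'\setminus M$, the matching $M'-xy$ misses exactly $v,x,y$. By $(*)$ these three vertices span at least two edges, so they induce a connected graph. Hence every vertex of $G-V(M)$ is joined to $v$ by a path in $G-V(M)$. By Lemma 3, $G$ is of type (i), (ii) or (iii).

Conversely, let $G$ be one of the listed graphs, on $2r+1$ vertices. Let $M$ be a matching with $k<r$ edges, so that it misses at least three vertices. Since $\nu\le r$, it suffices to find two free edges for $M$.

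- In type (i), $k\le1$, and the missed vertices contain a path on three vertices.
- In type (ii), any three vertices span at least two edges.
- In type (iii), $M$ uses at most one added edge. So it misses at least $r-k\ge1$ vertices on each side of $K_{r,r+1}$. The missed vertices therefore induce a connected graph on at least three vertices.

In each case $(*)$ holds. ∎

## 5. The statements in their original form

The classification is now proved. This section translates it into the remaining statements of [2].

**Factor-critical graphs on at least seven vertices.** In [2], such a graph is shown to be ESE exactly when it is an odd clique or belongs to one of two families, $\mathcal G_1$ and $\mathcal G_2$. At these orders, the odd cliques and $\mathcal G_1$ together are type (ii). The family $\mathcal G_2$ consists of the graphs having an independent set $S$, with $|S|\ge3$, such that $S$ is complete to $T=V(G)\setminus S$ and $G[T]$ has matching number 1.

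Graphs of type (iii) with $r\ge3$ lie in $\mathcal G_2$. Conversely, let $G\in\mathcal G_2$ be factor-critical. A perfect matching of $G-t$, with $t\in T$, gives $|S|\le|T|-1$. A perfect matching of $G-s$, with $s\in S$, gives $|T|\le(|S|-1)+2$. So $|T|=|S|+1$, and $G$ is of type (iii).

**Small orders and enumeration.** For $r=1$, part (B) gives only $K_3$. For $r=2$ it gives $C_5$, the three graphs obtained from $K_5$ by deleting a matching, and $K_{2,3}$ with one edge added in the larger side. These are the six graphs found by computer in [2].

For $r\ge3$ there are $r+1$ graphs of type (ii) and $r+1$ of type (iii), making $2r+2$ in all. They are pairwise non-isomorphic. Only type (iii) has three independent vertices. Within each type the edge counts differ, except for the triangle and the three-edge star, which give different maximum degrees.

All graphs in (B) are 2-connected. This is clear for $K_3$ and $C_5$. For $r\ge2$, any three vertices of a type (ii) graph induce a connected graph, and a type (iii) graph has the 2-connected spanning subgraph $K_{r,r+1}$.

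**The bipartite condition.** For $u\in U$, the following are equivalent:

1. No matching covers $N(u)$.
2. Some $S\subseteq N(u)$ has $|N(S)|\le|S|-1$.
3. The vertex $u$ is *square-strong*: it has degree at least two, and it is covered by every maximal matching of $G$ and of each $G-w$ with $w\in N(u)$.

Conditions 1 and 2 are equivalent by Hall's theorem. Under condition 1, every matching that misses $u$, including the empty one, misses two neighbours of $u$, as in the proof of (A). This gives condition 3. If condition 1 fails, take a maximal matching $M$ covering $N(u)$. Either $M$ misses $u$, or it contains an edge $uw$, and then $M-uw$ is a maximal matching of $G-w$ missing $u$. So condition 3 fails.

**Recognition.** Treat each component separately, and accept $K_1$, $K_2$ and $C_5$. Consider any other component, with $n$ vertices and $m$ edges.

If it is not bipartite, reject unless $n=2r+1$ and $m\ge r(r+1)$. The complement can then be built in $O(m)$ time. Type (ii) means that the complement has maximum degree at most one. Type (iii) means that the complement has a component $K_r$ whose vertices, when deleted from $G$, leave a star or a triangle and possibly isolated vertices. The complement has at most three components of order $r$, so both tests take $O(m)$ time.

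If it is bipartite, compute for each $u\in U$ a maximum matching among the edges that meet $N(u)$. Accept exactly when each of these matchings has fewer than $|N(u)|$ edges. One computation takes $O(\sqrt n\,m)$ time [4], or $O(n^{2.376})$ time with the randomized algorithm of [8]. This gives the bound $O(\min(n^{3.376},\,n^{1.5}m))$ of [2].
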